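\documentclass[aps,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Exact supercurrents and their quantum limit in lossy Josephson channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a supercurrent single-particle losses can produce.
For any mirror-symmetric noninteracting channel between two superconducting
or superfluid reservoirs, with one contact on each side, we express the steady
current of the Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) master equation
through normal-state scattering amplitudes. We then prove that, for any number
of sites, loss profile, and temperature, the current is at most
$\Delta\tilde{\cal T}^{1/2}$. Here $\Delta$ is the gap, and
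$\tilde{\cal T}\le1$ is the peak transmission probability, corrected for loss
by a factor between one and four. The coefficient is optimal for short
junctions. In chains with a lossy central site, we obtain the tunneling current
in closed form at arbitrary loss rate. It has the square-root scaling of the
bound and exceeds the lossless current by a diverging factor. For a single lossy
dot, we show that the supercurrent is reversed at every coupling and loss rate
if the level is at or below the chemical potential, and that the enhancement of
the critical current by loss diverges logarithmically at weak coupling.
\end{abstract}

\maketitle

\section{Introduction}

A weak link between two paired Fermi systems supports a current that is driven
by their phase difference $\phi$. In equilibrium, a short single-mode link with
transmission probability ${\cal T}$ carries the zero-temperature particle
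current~\cite{BvH,Beenakker}
\begin{equation}
I=\frac{\Delta{\cal T}\sin\phi}{2\sqrt{1-{\cal T}\sin^2(\phi/2)}},
\end{equation}
where $\hbar=k_B=1$. The critical current is linear in ${\cal T}$ for a tunnel
junction and takes the quantized value $\Delta$ for a ballistic one.

Driving the link out of equilibrium changes both the sign and the size of the
current. A biased normal electrode repopulates the Andreev
levels~\cite{vanWees} and can create a $\pi$ junction~\cite{Baselmans}. In a
quantum dot with $\Delta\to\infty$, the level position then controls the
sign~\cite{Pala}. Individual Andreev levels can carry currents of order
$\sqrt{\cal T}$ that cancel in equilibrium~\cite{Wendin}. Samuelsson
\textit{et al.} showed that injection into a ballistic junction through an
energy-independent beam splitter leaves a net current of this order, and
evaluated it for weak injection~\cite{Samuelsson}.

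In ultracold gases, a local particle loss plays the role of a strongly biased
normal electrode~\cite{Uchino}. Such losses have been applied to normal and
superfluid point contacts~\cite{Corman,Huang}. They are described by the GKSL
master equation, which fixes the occupations as well as the level widths.
Formulas for a junction in equilibrium with its environment, including the
non-Hermitian ones~\cite{Shen,Beenakker24}, therefore do not apply.

Ogino and Uchino~\cite{Ogino} treated a single lossy dot at this level. By
integrating the Keldysh expressions numerically, they found current reversal for
narrow resonances, a modest enhancement of the critical current in a small
parameter window, and a spin supercurrent. They left channels with more sites as
an open problem. More recently, Zhai \textit{et al.} obtained a diode effect in
a double dot with a collective loss, analytically at infinite gap and strong
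loss and numerically otherwise~\cite{Zhai}. For equilibrium junctions of
arbitrary length, Akhmerov used analyticity to constrain the shape of the
current-phase relation~\cite{Akhmerov}. We know of no general limit on the size
of the current in a lossy junction.

In this work we solve all mirror-symmetric noninteracting channels with one
contact on each side, at finite gap, loss, and temperature. The central result
is the bound~\eqref{eq:bound}. It implies that no such channel carries more than
the quantized current $\Delta$, and that $\sqrt{\cal T}$ is the largest possible
order in the tunneling regime. We show that chains with one lossy site reach
this order at any loss rate. For the dot of Ref.~\cite{Ogino}, we prove that
reversal also occurs for arbitrarily broad resonances, and that enhancement is
generic at weak coupling, where the enhancement factor is unbounded.

Section~II defines the model and states the current formula. Section~III
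presents the bound and the results for the dot and for chains, and Sec.~IV
discusses their scope. The derivations are in Appendices A--D.

\section{Formulation of the problem}

The Hamiltonian is $H=H_L+H_R+H_T+H_c$. The reservoirs $H_{L,R}$ are wide-band
BCS systems at temperature $T$, with normal density of states $\rho_0$ and pair
potentials $\Delta e^{i\phi_j}$. We take $\phi_R=-\phi_L=\phi/2$, so that an
ordinary junction carries a positive current from left to right for
$0<\phi<\pi$. The channel is a finite set of sites, with
\begin{equation}
H_c=\sum_{\sigma,m,n}(h_\sigma)_{mn}d^\dagger_{m\sigma}d_{n\sigma},\qquad
H_T=t_0\sum_\sigma\sum_{j=L,R}(\psi^\dagger_{j\sigma}d_{n_j\sigma}+\text{h.c.}),
\end{equation}
where $n_j$ is the site touching reservoir $j$. We write
$\Gamma=2\pi\rho_0t_0^2$. The density matrix obeys
\begin{equation}
\dot\rho=-i[H,\rho]+\sum_{n,\sigma}\gamma_{n\sigma}
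\left(2d_{n\sigma}\rho d^\dagger_{n\sigma}
-\{d^\dagger_{n\sigma}d_{n\sigma},\rho\}\right).
\end{equation}
Mirror symmetry means that some permutation of the sites exchanges $n_L$ and
$n_R$ and preserves $h_\sigma$ and
$\gamma_\sigma=\mathrm{diag}(\gamma_{n\sigma})$. The model of Ref.~\cite{Ogino}
is the one-site case $n_L=n_R$.

Let $I_{j\sigma}$ be the steady flux of spin $\sigma$ from reservoir $j$ into
the channel. As in Ref.~\cite{Ogino}, the particle current is
$I_N=\frac12\sum_\sigma(I_{L\sigma}-I_{R\sigma})$, and the spin current $I_S$ is
the same sum with a minus sign for $\sigma=\downarrow$. The critical current is
$I_C=\max_\phi|I_N|$. We denote by $I_C^{(0)}$ its equilibrium value for the
same Hamiltonian without loss.

With normal reservoirs, the channel has the $2\times2$ scattering matrix
\begin{equation}
S_\sigma(\omega)=\frac{1-iA_\sigma}{1+iA_\sigma},\qquad
(A_\sigma)_{jl}=\frac\Gamma2
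\left[(\omega-h_\sigma+i\gamma_\sigma)^{-1}\right]_{n_jn_l}.
\end{equation}
Its eigenvectors are the even and odd waves $e_\pm=(1,\pm1)^{\mathsf T}/\sqrt2$,
and its eigenvalues satisfy $|S_{\sigma\pm}|\le1$. The eigenvalues for electrons
and holes are
\begin{equation}
x_\pm=S_{\uparrow\pm}(\omega)\equiv r\pm t,\qquad
y_\pm=S_{\downarrow\pm}(-\omega)^*\equiv\bar r\pm\bar t,
\end{equation}
and we put $p=x_+x_-$ and $\bar p=y_+y_-$. The reservoirs enter through the
Andreev amplitude $\alpha$, taken at $\omega+i0$:
\begin{equation}
\alpha=\frac{\omega-i\sqrt{\Delta^2-\omega^2}}{\Delta},\qquad
\beta=\alpha^2,\qquad \lambda=\frac{1-|\beta|}{1+|\beta|}.
\end{equation}
Inside the gap, $|\beta|=1$ and $\lambda=0$. Outside it, $0<\beta<1$ and
$\lambda=\sqrt{1-\Delta^2/\omega^2}$. We abbreviate $c=\cos(\phi/2)$ and
$s=\sin(\phi/2)$.

Appendices A and B show that
\begin{equation}
I_N=-\sin\phi\int\frac{d\omega}{4\pi}\,
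\frac{{\cal N}_{\rm loss}+{\cal N}_{\rm res}\tanh(\omega/2T)}{|D|^2},
\label{eq:exact}
\end{equation}
where
\begin{align}
D&=c^2(1-\beta x_+y_+)(1-\beta x_-y_-)+s^2(1-\beta x_+y_-)(1-\beta x_-y_+),
\label{eq:D}\\
{\cal N}_{\rm loss}&=\frac{1+|\beta|}{2}\sum_\pm
\left[(1-|x_\pm|^2)\delta_\pm(x,y)-(1-|y_\pm|^2)\delta_\pm(y,x)\right],\\
{\cal N}_{\rm res}&=2|\beta|(1-|\beta|^2)
\im\left[2k^*t\bar t-t^*\bar t\,(p-\bar p^*)\right],\label{eq:Nres}\\
\delta_\pm(x,y)&=\im\left[(1-\beta x_\mp y_\mp)^*(1-\beta x_\mp y_\pm)
(1-|\beta|y_\pm^*y_\mp)\right],\\
2k&=1-p\bar p+\lambda(1+2r\bar r+2t\bar t\cos\phi+p\bar p).\label{eq:k}
\end{align}
The $\cos\phi$ term of $k$ drops out of Eq.~\eqref{eq:Nres}, so the integrand
depends on $\phi$ only through $D$. We assume that $D\ne0$ inside the gap, which
means that the loss damps every Andreev level. An undamped level has no definite
steady occupation and is understood as the limit of a weakly damped one.

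\section{Limit and enhancement of dissipative supercurrents}

\subsection{Universal bound on the current}

The normal-state transmission probability is
${\cal T}_\sigma=|S_{\sigma+}-S_{\sigma-}|^2/4$. An even or odd wave is lost
with probability ${\cal L}_{\sigma\pm}=1-|S_{\sigma\pm}|^2$. We define
\begin{equation}
\tilde{\cal T}_\sigma(\omega)
=\frac{{\cal T}_\sigma}{(1-{\cal L}_{\sigma+}/2)(1-{\cal L}_{\sigma-}/2)}
=\frac{|S_{\sigma+}-S_{\sigma-}|^2}{(1+|S_{\sigma+}|^2)(1+|S_{\sigma-}|^2)}.
\end{equation}
The first form gives
${\cal T}_\sigma\le\tilde{\cal T}_\sigma\le4{\cal T}_\sigma$. The second gives
$\tilde{\cal T}_\sigma\le1$ by the Cauchy-Schwarz inequality.

Our main result, proved in Appendix C, is that every channel of Sec.~II satisfies
\begin{equation}
|I_N(\phi)|\le\Delta\sqrt{\tilde{\cal T}_{\max}}
\le\Delta\min\left(1,\,2\sqrt{{\cal T}_{\max}}\right)
\label{eq:bound}
\end{equation}
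at all phases and temperatures. The subscript denotes the supremum over spin and
energy. Transmission far from the gap matters little: if
$\tilde{\cal T}_\Omega$ is the supremum over spin and $|\omega|\le\Omega$, then
for any $\Omega\ge\Delta$,
\begin{equation}
|I_N(\phi)|\le\Delta\left[\sqrt{\tilde{\cal T}_\Omega}
+\frac2\pi\arcsin\frac\Delta\Omega\right].
\label{eq:local}
\end{equation}

Neither bound contains the number of sites. A long channel has many Andreev
levels, and loss can make their currents add, but causality limits their total
weight at the contacts. The proof allows the even and odd loss modes to have
arbitrary energy-dependent occupations. It thus also covers particle gain,
symmetrically attached normal electrodes at any bias, and lossless junctions.

The coefficient of $\tilde{\cal T}_\Omega^{1/2}$ cannot be lowered at any
transmission. Consider two contact sites whose spin-dependent energies and
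hopping are of order $\Gamma$, and let $\Delta\ll\Omega\ll\Gamma$. The numbers
$x_\pm$ and $y_\pm$ are then constant and can be set to any phase factors other
than $1$. We choose $x_\pm=ie^{\pm i\theta}$ and $y_\pm=ie^{\mp i\theta}$ with
$0<\theta<\pi/2$. This gives $\tilde{\cal T}_\Omega=\sin^2\theta$,
${\cal N}_{\rm res}=0$, and
\begin{equation}
D=4\beta(\omega^2-E^2)/\Delta^2,\qquad E=\Delta\sin\theta\sin(\phi/2),
\end{equation}
which is the known spectrum of a spin-active contact~\cite{Fogelstrom}.

Now attach to each contact, with hopping $J'\to0$, a side site of energy $E$ and
loss rate $\gamma$. Electrons and holes escape through it at rates proportional
to $J'^2\gamma/[(\omega\mp E)^2+\gamma^2]$. For $\gamma/E\to0$, the loss
therefore empties the level $+E$ and fills the level $-E$, at any reservoir
temperature. The current tends to
$-2\partial_\phi E=-\Delta\sin\theta\cos(\phi/2)$. Lossy junctions designed for
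small $\phi$ thus come arbitrarily close to Eq.~\eqref{eq:local}, and to
$|I_N|=\Delta$ as $\theta\to\pi/2$.

\subsection{Reversal and logarithmic enhancement in a single dot}

For one site with energy $\epsilon$ and spin-independent loss $\gamma>0$,
Appendix D gives
\begin{align}
I_N&=\frac{2\Gamma^2\Delta^2\sin\phi}{\pi}\left[
\int_0^\Delta\frac{\gamma\epsilon\,d\omega}{(\Delta^2-\omega^2)|{\cal D}|^2}
-\int_\Delta^\infty
\frac{\omega(\gamma+\Gamma/\lambda)\tanh(\omega/2T)\,d\omega}
{(\omega^2-\Delta^2)|{\cal D}|^2}\right],\label{eq:dot}\\
{\cal D}&=\left(\omega+i\gamma
+\frac{\Gamma\omega}{\sqrt{\Delta^2-\omega^2}}\right)^2
-\epsilon^2-\frac{c^2\Gamma^2\Delta^2}{\Delta^2-\omega^2}.
\end{align}
Each integrand has a fixed sign. Hence, for all $\Gamma$, $\gamma$, and $T$,
\begin{equation}
\epsilon\le0\quad\Longrightarrow\quad
I_N(\phi)<0\quad\text{for all }0<\phi<\pi.
\end{equation}
The sensitivity to the sign of $\epsilon$ was known at infinite
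gap~\cite{Pala}. At finite gap, we see that the continuum always favors
reversal. The phase diagrams of Ref.~\cite{Ogino} are labeled by the lossless
transmission $1/(1+\epsilon^2/\Gamma^2)$, which does not fix this sign. Their
unreversed regions can only refer to $\epsilon>0$, and they become $\pi$
junctions under $\epsilon\to-\epsilon$.

For $\Gamma\to0$ with the other parameters fixed, the gap edge dominates both
integrals. We find, uniformly in $\phi$,
\begin{equation}
I_N=\frac2\pi\,\frac{\Delta\gamma\,[\epsilon-\Delta\tanh(\Delta/2T)]}
{[(\Delta-\epsilon)^2+\gamma^2][(\Delta+\epsilon)^2+\gamma^2]}\,
\Gamma^2\ln\frac\Delta\Gamma\,\sin\phi+O(\Gamma^2).
\label{eq:log}
\end{equation}
The $0$-$\pi$ boundary in this limit is $\epsilon_c=\Delta\tanh(\Delta/2T)$,
whatever the loss rate. Moreover, $I_C^{(0)}=O(\Gamma^2)$ for $\epsilon\ne0$.
For every $\gamma>0$ and every $\epsilon\ne0,\epsilon_c$, the ratio
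$I_C/I_C^{(0)}$ therefore diverges as $\ln(\Delta/\Gamma)$.

The same calculation gives the spin current. For $\gamma_\uparrow=\gamma$ and
$\gamma_\downarrow=0$,
\begin{equation}
I_S=-\frac{\Gamma^2\Delta^2\gamma\sin\phi}{\pi}\int_{|\omega|>\Delta}
\frac{(\omega+\epsilon)\,n(\omega)\,d\omega}{(\omega^2-\Delta^2)|{\cal D}|^2},
\label{eq:spin}
\end{equation}
where $n$ is the Fermi function and ${\cal D}$ is now the determinant in
Eq.~\eqref{eq:G}. Only states outside the gap contribute. At $T=0$, $I_S$ has
the sign of $\sin\phi$ whenever $\epsilon\le\Delta$, for all $\Gamma$ and
$\gamma$. This agrees with the narrow-resonance sign in Ref.~\cite{Ogino}.

\subsection{Square-root supercurrent in multi-site channels}

We next place the lossy dot, with $\gamma_\uparrow=\gamma_\downarrow=\gamma>0$,
between two identical lossless arms. Each arm is a chain of any finite length,
with spin-independent on-site energies and nonzero real hoppings. One end touches
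a reservoir, and the other is joined to the dot by a hopping $J$. The
transmission probability is of order $J^4$.

At $J=0$, an arm and its reservoir have Andreev levels $\pm E_n$ with
$0<E_n<\Delta$. There is always at least one such pair, and we exclude the
nongeneric case of a level exactly at the gap edge. Let $(u_n,v_n)$ be the real
amplitudes of the normalized state $E_n$ on the site next to the dot. We set
$Z_n=u_n^2+v_n^2$ and $q_n=(u_n^2-v_n^2)/Z_n$. Appendix D shows that, as
$J\to0$,
\begin{equation}
I_N=J^2\sin\phi\sum_n\frac{Z_n(1-q_n^2)(\epsilon+q_nE_n)}
{\gamma^2+(\epsilon+q_nE_n)^2+(1-q_n^2)E_n^2\cos^2(\phi/2)}+o(J^2).
\label{eq:chain}
\end{equation}
This holds at any loss rate, and the leading term does not depend on
temperature. If the on-site energies of the arms vanish, then $q_n=0$ and every
term has the sign of $\epsilon$. The reversal for $\epsilon<0$ thus survives for
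arms of every length.

Since $I_C^{(0)}=O(J^4)$ for $\epsilon\ne0$, the loss enhances the critical
current by a factor of order $J^{-2}\propto{\cal T}^{-1/2}$ whenever the sum is
nonzero. The mechanism is that of the anomalous current of
Ref.~\cite{Samuelsson}. Equation~\eqref{eq:chain} evaluates it for an arbitrary
loss rate and arbitrary lattice arms, and Eq.~\eqref{eq:bound} shows that no
other channel can improve on its power of ${\cal T}$.

Three sites are enough. If each arm is one site of zero energy, there is a single
level, given by
\begin{equation}
\frac{2E}{\Gamma}=\sqrt{\frac{\Delta-E}{\Delta+E}},\qquad
\frac1Z=1+\frac{E\Delta}{\Delta^2-E^2}.
\label{eq:three}
\end{equation}
To leading order,
$t=-i\Gamma J^2/[(\omega+i\Gamma/2)^2(\omega-\epsilon+i\gamma)]$. For
$\Delta,\Gamma\ll\gamma\ll|\epsilon|$, we then have
$\sqrt{{\cal T}_{\max}}\simeq4J^2/(\Gamma|\epsilon|)$ and
$|I_N(\pi/2)|\simeq ZJ^2/|\epsilon|$. The choice $\Gamma=(2+\sqrt2)\Delta$ gives
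$E=\Delta/\sqrt2$ and
\begin{equation}
|I_N(\pi/2)|\simeq\Delta\sqrt{{\cal T}_{\max}/8}.
\end{equation}
As $\tilde{\cal T}_{\max}/{\cal T}_{\max}\to1$ for $J\to0$, this
spin-independent chain is within a factor $\sqrt8$ of the bound.

\section{Discussion and outlook}

Particle loss can raise the critical current of a tunnel junction by an
arbitrarily large factor, which is logarithmic for one site and a power law for
three. The current itself nevertheless stays below
$\Delta\tilde{\cal T}_{\max}^{1/2}$. This limit involves only the gap and
normal-state transmission and loss probabilities, so it can be tested without a
microscopic model of the channel. A simpler test in the setups of
Refs.~\cite{Corman,Huang} would be to lower the potential at a single lossy site
through the chemical potential, below which the junction must be of $\pi$ type.
The logarithm in Eq.~\eqref{eq:log} relies on the sharp BCS gap edge, and we
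expect any broadening of that edge to cut it off.

Mirror symmetry cannot simply be dropped. Without it, $I_N$ contains part of the
loss current, which remains finite at $\Delta=0$. Whether the phase-odd part of
$I_N$ then obeys a similar bound is open. We have also not treated multimode
contacts or interactions in the channel. Finally, our saturating example uses
spin-dependent energies. For spin-independent tunnel junctions, we have only
shown that the best coefficient lies between $1/\sqrt8$ and $1$.

\appendix

\section{Green's functions and scattering amplitudes}

We use Nambu spinors
$\hat d_n=(d_{n\uparrow},d^\dagger_{n\downarrow})^{\mathsf T}$. The Pauli
matrices $\sigma_i$ act in Nambu space and $\tau_i$ in the space of the two
contacts. Reservoir $j$ gives the self-energy~\cite{Cuevas}
\begin{equation}
\Sigma_j^R=\frac\Gamma2m_j,\qquad
m_j=-\frac{\omega+\Delta\Pi_j}{\sqrt{\Delta^2-\omega^2}},\qquad
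\Pi_{L,R}=c\sigma_x\pm s\sigma_y,
\end{equation}
with $\Sigma^K_j=(\Sigma_j^R-\Sigma_j^A)\tanh(\omega/2T)$. The loss gives
$\Sigma^R=-i\,\mathrm{diag}(\gamma_\uparrow,\gamma_\downarrow)$ and
$\Sigma^K=-2i\,\mathrm{diag}(\gamma_\uparrow,-\gamma_\downarrow)$, which
includes the quantum jumps exactly~\cite{Huang,Ogino}.

Each bath thus has a positive weight $i(\Sigma^R-\Sigma^A)$ and a distribution
factor $F$. This factor is $\tanh(\omega/2T)$ for the reservoirs, $+1$ for the
electron part of the loss, and $-1$ for its hole part. Write each weight as a sum
of terms $\eta_a\eta_a^\dagger$. By the Dyson equation $G^K=G^R\Sigma^KG^A$,
every Keldysh correlator is a sum over solutions of the retarded equations of
motion driven by the sources $\eta_a$. Since
$\langle\psi^\dagger d\rangle=-\frac12\langle[d,\psi^\dagger]\rangle$,
\begin{equation}
I_N=-\int\frac{d\omega}{4\pi}\sum_aF_aj_a,
\label{eq:sources}
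\end{equation}
where $j_a$ is the current bilinear evaluated on solution $a$.

Define $\chi_j=\sqrt{\Gamma/2}\,\hat d_{n_j}$ and
$\varphi_j=\sqrt{2/\Gamma}\,t_0\sigma_z\hat\psi_j$. The equations of motion read
$\varphi_j=m_j\chi_j+\varphi_j^0$ and $\chi=A\varphi+\chi^0$. Here $A$ equals
$A_\uparrow(\omega)$ for electrons and $-A_\downarrow(-\omega)^*$ for holes. The
sources $\varphi_j^0$ and $\chi^0$ have weights $i(m_j-m_j^\dagger)$ and
$i(A-A^\dagger)$.

We pass to the amplitudes $a,b=(\varphi\pm i\chi)/\sqrt2$. The flux of each
component into the channel is $i(\varphi^*\chi-\chi^*\varphi)=|a|^2-|b|^2$.
Let $C(X)=(1-iX)(1+iX)^{-1}$, which satisfies
\begin{equation}
C(m_j)=-\alpha\Pi_j,\qquad
1-C(X)C(X)^\dagger=2(1+iX)^{-1}\,i(X-X^\dagger)\,(1-iX^\dagger)^{-1}.
\end{equation}
After absorbing $e^{i\phi_j}$ into the hole amplitudes, we obtain
\begin{equation}
b_e=Sa_e+\xi_e,\quad b_h=\bar Sa_h+\xi_h,\quad
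a_e=\alpha b_h+\zeta_e,\quad a_h=\alpha b_e+\zeta_h,
\label{eq:loop}
\end{equation}
with $S=r+t\tau_x$ and $\bar S=\bar r+\bar t(\tau_x\cos\phi+\tau_y\sin\phi)$.
The loss sources $\xi_e$ and $\xi_h$ have weights $Q=1-SS^\dagger$ and
$\bar Q=1-\bar S\bar S^\dagger$. The reservoir sources $\zeta_{e,h}$ have weight
$1-|\beta|$. With the notation $[v]=v^\dagger\tau_zv$, the current of a solution
is
\begin{equation}
j=\tfrac12\left([a_e]-[b_e]-[a_h]+[b_h]\right).
\end{equation}

\section{Current expression}

Let $U=S\bar S$, $M=(1-\beta U)^{-1}$, and $K=(1+U)M$. The barred matrices
$\bar U,\bar M,\bar K$ have $S$ and $\bar S$ exchanged. The eigenvectors of
$\bar S$ are $\bar e_\pm=ce_\pm-ise_\mp$, with eigenvalues $y_\pm$, and
$\tau_z\bar e_\pm=\bar e_\mp$. It follows that $\det(1-\beta U)$ is the function
$D$ of Eq.~\eqref{eq:D}. Also $DM=1-\beta\adj\bar S\adj S$, where $\adj$ is the
adjugate.

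\textit{Loss sources.} The matrix $Q$ is diagonal in $e_\pm$, with weights
$1-|x_\pm|^2$. For the unit source $\xi_e=e_+$, Eq.~\eqref{eq:loop} gives
\begin{equation}
Db_e=c(1-\beta x_-y_-)\bar e_++is(1-\beta x_-y_+)\bar e_-,\qquad
a_h=\alpha b_e,\quad b_h=\alpha\bar Sb_e,\quad a_e=\alpha b_h.
\label{eq:sol}
\end{equation}
Therefore
\begin{equation}
j=\frac{1+|\beta|}{2}\left([b_h]-[b_e]\right)
=\frac{1+|\beta|}{2}\,\frac{\sin\phi}{|D|^2}\,\delta_+(x,y).
\label{eq:jloss}
\end{equation}
In the same way, $\xi_e=e_-$ gives $\delta_-(x,y)$ and $\xi_h=\bar e_\pm$ gives
$\delta_\pm(y,x)$. Multiplying by the weights and by $F=\pm1$ yields
${\cal N}_{\rm loss}$.

\textit{Reservoir sources.} These act only outside the gap, where $\beta$ is
real. The source $\zeta_e$ produces $a_e=\bar M\zeta_e$, and $\zeta_h$ produces
$a_h=M\zeta_h$. From $(1+\beta)M=1+\beta K$ and $(1+\beta)UM=K-1$ we have
$MM^\dagger+\beta UM(UM)^\dagger=(1+\beta KK^\dagger)/(1+\beta)$. The sum over
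the four reservoir sources is then
\begin{equation}
j_{\rm res}=\frac{1-\beta}{2}\Tr\tau_z\left[
\frac{\beta}{1+\beta}(\bar K\bar K^\dagger-KK^\dagger)
-(1+\beta)(BB^\dagger-\bar B\bar B^\dagger)\right],
\end{equation}
where $B=S\bar M$ and $\bar B=\bar SM$.

We expand $U=r\bar r+t\bar t\cos\phi+\mathbf U\cdot\boldsymbol\tau$, with
\begin{equation}
\mathbf U=(t\bar r+r\bar t\cos\phi,\ r\bar t\sin\phi,\ it\bar t\sin\phi).
\label{eq:U}
\end{equation}
The matrix $\bar U$ differs only in the sign of $U_z$. With $k$ from
Eq.~\eqref{eq:k},
\begin{equation}
DK=(1+\beta)(k+\mathbf U\cdot\boldsymbol\tau),\qquad
DB=S-\beta p\adj\bar S,\qquad D\bar B=\bar S-\beta\bar p\adj S.
\label{eq:K}
\end{equation}
Any matrix $X=X_0+\mathbf X\cdot\boldsymbol\tau$ satisfies
$\Tr\tau_zXX^\dagger=4\re(X_0^*X_z)+4\im(X_x^*X_y)$. Hence
\begin{align}
|D|^2\Tr\tau_z(\bar K\bar K^\dagger-KK^\dagger)
&=8(1+\beta)^2\sin\phi\,\im(k^*t\bar t),\\
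|D|^2\Tr\tau_z(BB^\dagger-\bar B\bar B^\dagger)
&=4\beta\sin\phi\,\im[t^*\bar t(p-\bar p^*)].
\end{align}
Thus $j_{\rm res}={\cal N}_{\rm res}\sin\phi/|D|^2$, which completes the
derivation of Eq.~\eqref{eq:exact}.

\section{Proof of the bound}

We define
\begin{equation}
\Phi(\omega)=\Tr\frac{1+\beta U}{1-\beta U},\qquad
w(\omega)=\frac{\re\Phi-2\lambda}{2\pi},\qquad
\vartheta(\omega)^2
=\max\{\tilde{\cal T}_\uparrow(\omega),\tilde{\cal T}_\downarrow(-\omega)\}.
\end{equation}
We will show that $w\ge0$, that $\int w\,d\omega\le\Delta$, and that at each
frequency
\begin{equation}
\sum_{a\in{\rm loss}}|j_a|+|j_{\rm res}|\le4\pi\vartheta w.
\label{eq:pointwise}
\end{equation}
Since $|F_a|\le1$ and the reservoir sources share one $F$,
Eq.~\eqref{eq:sources} then gives $|I_N|\le\int\vartheta w\,d\omega$. This
proves Eq.~\eqref{eq:bound}.

Outside the gap, $\re\Phi\le2/\lambda$, because the eigenvalues of $U$ lie in
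the closed unit disk. Hence
$w\le\Delta^2/(\pi|\omega|\sqrt{\omega^2-\Delta^2})$. Its integral over
$|\omega|>\Omega$ is at most $(2\Delta/\pi)\arcsin(\Delta/\Omega)$, which with
$\vartheta\le1$ proves Eq.~\eqref{eq:local}.

\subsection{Sum rule}

In the upper half-plane, $S$ and $\bar S$ are analytic contractions, since
$i(A-A^\dagger)\ge0$ there. In addition, $|\beta|<1$ and
$|\beta|\le\Delta^2/|\omega|^2$. So $\Phi$ is analytic, $\re\Phi\ge0$, and
$\Phi=2+O(|\omega|^{-2})$. Closing the contour gives
$\int[\Phi(\omega+i\eta)-2]\,d\omega=0$ for $\eta>0$. We let $\eta\to0$, using
Fatou's lemma for $|\omega|\le2\Delta$ and dominated convergence elsewhere, and
find $\int(\re\Phi-2)\,d\omega\le0$. Consequently,
\begin{equation}
\int w\,d\omega\le\frac1\pi\int(1-\lambda)\,d\omega
=\frac2\pi\left[\Delta+\left(\frac\pi2-1\right)\Delta\right]=\Delta.
\end{equation}

\subsection{Decomposition of the weight}

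For real $\omega$ we have the identity
\begin{equation}
M+M^\dagger-1-\lambda
=|\beta|M(1-UU^\dagger)M^\dagger+|\beta|\lambda KK^\dagger.
\end{equation}
To check it, multiply by $M^{-1}$ on the left and by its adjoint on the right.
Inside the gap, both sides become $1-UU^\dagger$. Outside it, both become
$\beta[2+(1-\beta)(U+U^\dagger)-2\beta UU^\dagger]/(1+\beta)$.

We insert $1-UU^\dagger=Q+S\bar QS^\dagger$, take the trace, and add the barred
identity. Since $\Tr\bar M=\Tr M$ and, by Eq.~\eqref{eq:K},
$\Tr\bar K\bar K^\dagger=\Tr KK^\dagger$, the result is
\begin{equation}
4\pi w=\sum_{\xi_e}(|a_h|^2+|b_h|^2)+\sum_{\xi_h}(|a_e|^2+|b_e|^2)
+4|\beta|(1-|\beta|^2)\frac{|k|^2+|\mathbf U|^2}{|D|^2}.
\label{eq:weight}
\end{equation}
The sums run over the solutions driven by the weighted loss sources. In
particular, $w\ge0$. To prove Eq.~\eqref{eq:pointwise}, we bound each current by
$\vartheta$ times its own term in Eq.~\eqref{eq:weight}.

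We need one elementary inequality. If $|z|,|z'|\le R\le1$, then
\begin{equation}
|z-z'|\le\frac{2R}{1+R^2}\,|1-z^*z'|.
\label{eq:disk}
\end{equation}
It follows from $|1-z^*z'|^2=|z-z'|^2+(1-|z|^2)(1-|z'|^2)$, because the last
term is at least $(1-R^2)^2|z-z'|^2/(4R^2)$.

\subsection{Loss sources}

The four sources differ only by relabeling, so we take $\xi_e=e_+$. Put
$z_0=(\alpha x_-)^*$, $z_1=\alpha y_+$, and $z_2=\alpha y_-$, and let
$P=|1-z_0^*z_1||1-z_0^*z_2|$. Then
$\delta_+=\im[(1-z_0^*z_1)(1-z_1^*z_2)(1-z_2^*z_0)]$. The identity
\begin{equation}
(1-z_1^*z_2)(1-z_2^*z_0)=(1-|z_2|^2)(1-z_1^*z_0)+(z_1-z_2)^*(z_0-z_2)
\end{equation}
gives
\begin{equation}
\delta_+=\im[(1-z_0^*z_1)(z_1-z_2)^*(z_0-z_2)].
\label{eq:delta}
\end{equation}
We apply Eq.~\eqref{eq:disk} with $R=|\alpha|$ to the last factor. Then
Eq.~\eqref{eq:jloss} yields
\begin{equation}
|D|^2|j|\le|\beta\sin\phi|\,|y_+-y_-|\,P.
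\end{equation}
On the other hand, Eq.~\eqref{eq:sol} and the arithmetic-geometric mean
inequality give
\begin{align}
|D|^2(|a_h|^2+|b_h|^2)
&=|\beta|\left[c^2|1-z_0^*z_2|^2(1+|y_+|^2)
+s^2|1-z_0^*z_1|^2(1+|y_-|^2)\right]\nonumber\\
&\ge|\beta\sin\phi|\sqrt{(1+|y_+|^2)(1+|y_-|^2)}\,P.
\end{align}
Thus $|j|\le\vartheta(|a_h|^2+|b_h|^2)$.

\subsection{Reservoir sources}

By Eqs.~\eqref{eq:Nres} and~\eqref{eq:weight}, it remains to show that
\begin{equation}
\Xi\equiv\left|\sin\phi\,\im[2k^*t\bar t-t^*\bar t(p-\bar p^*)]\right|
\le2\vartheta(|k|^2+|\mathbf U|^2).
\label{eq:goal}
\end{equation}
Let $\nu^2=|r|^2+|t|^2=(|x_+|^2+|x_-|^2)/2$. Both sides of Eq.~\eqref{eq:goal}
are symmetric under $x\leftrightarrow y$, so we may assume
$\nu^2\ge|\bar r|^2+|\bar t|^2$. With $X=|\bar t\sin\phi|\le\nu$, we have
\begin{equation}
|p|,|\bar p|\le\nu^2,\qquad 2|t|\le\vartheta(1+\nu^2),\qquad
|\mathbf U|^2\ge|U_y|^2+|U_z|^2=\nu^2X^2.
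\end{equation}

Next, $2k=1-\mu_1\mu_2+\lambda(1+\mu_1)(1+\mu_2)$, where $\mu_{1,2}$ are the
eigenvalues of $U$ and $\mu_1\mu_2=p\bar p$. For $\mu_i\ne-1$, the ratio
\begin{equation}
\frac{1-\mu_1\mu_2}{(1+\mu_1)(1+\mu_2)}
=\frac12\sum_i\frac{1-\mu_i}{1+\mu_i}
\end{equation}
has a nonnegative real part. Therefore $2|k|\ge|1-p\bar p|\ge1-\nu^4$, and this
also holds if some $\mu_i=-1$. Equation~\eqref{eq:disk} with $R=\nu^2$ now gives
$|p-\bar p^*|\le4\nu^2|k|/(1+\nu^4)$, so that
\begin{equation}
\Xi\le2|k||t|X\left(1+\frac{2\nu^2}{1+\nu^4}\right)\le2\vartheta f(\nu)|k|X,
\qquad f(\nu)=\frac{(1+\nu^2)^3}{2(1+\nu^4)}.
\end{equation}

It suffices to prove $f|k|X\le|k|^2+\nu^2X^2$. The function $f$ increases on
$[0,1]$. For $\nu\le1/2$, we have $fX\le125/272<15/32\le|k|$, which is enough.
For $1/2\le\nu\le1$, set $\ell=\nu+1/\nu\in[2,5/2]$. Then
\begin{equation}
4\nu(1+\nu^4)-(1+\nu^2)^3=\nu^3(\ell-2)(4+2\ell-\ell^2)\ge0.
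\end{equation}
Hence $f\le2\nu$, and $2\nu|k|X\le|k|^2+\nu^2X^2$ finishes the proof.

\section{Lossy dot with and without arms}

\subsection{Particle and spin currents}

The flux is conserved along a lossless arm, so we evaluate
Eq.~\eqref{eq:sources} next to the dot. Side $j$ gives the dot a self-energy
$\Sigma_j=\frac12(\Sigma_0+\Sigma_3\sigma_z-\Sigma_1\Pi_j)$, whose coefficients
are real inside the gap. Without arms, $\Sigma_3=0$ and
$(\Sigma_0,\Sigma_1)=\Gamma(-\omega,\Delta)/\sqrt{\Delta^2-\omega^2}$. With
$\tilde\epsilon=\epsilon+\Sigma_3$, the retarded Green's function is
\begin{equation}
G=\frac1{\cal D}\begin{pmatrix}z_\downarrow&-c\Sigma_1\\
-c\Sigma_1&z_\uparrow\end{pmatrix},\qquad
z_{\uparrow,\downarrow}
=\omega-\Sigma_0\mp\tilde\epsilon+i\gamma_{\uparrow,\downarrow},\qquad
{\cal D}=z_\uparrow z_\downarrow-c^2\Sigma_1^2.
\label{eq:G}
\end{equation}
Side $j$ drives the dot with $Y_j=\Sigma_j\hat d+Y_j^0$, where the source $Y_j^0$
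has weight $i(\Sigma_j-\Sigma_j^\dagger)$. The particle current of a solution is
\begin{equation}
j=\im[\hat d^\dagger\sigma_z(Y_L-Y_R)]
=s\re\Sigma_1\,\hat d^\dagger\sigma_x\hat d
+\im[\hat d^\dagger\sigma_z(Y_L^0-Y_R^0)].
\label{eq:jdot}
\end{equation}

Inside the gap only the loss sources act, and $\hat d$ is a column of $G$ times
$\sqrt{2\gamma_\sigma}$. For equal rates,
\begin{equation}
I_N^{\rm sub}=\frac{\sin\phi}{\pi}\int_{-\Delta}^{\Delta}d\omega\,
\frac{\gamma\tilde\epsilon\,\Sigma_1^2}{|{\cal D}|^2}.
\label{eq:sub}
\end{equation}
For the bare dot outside the gap, $\Sigma_1$ is imaginary, so only the last term
of Eq.~\eqref{eq:jdot} remains. The weights of $Y_L^0$ and $Y_R^0$ differ by
$2s\im\Sigma_1\,\sigma_y$, which gives
\begin{equation}
j_{\rm res}=2s\im\Sigma_1\,\im\Tr(G^\dagger\sigma_z\sigma_y)
=2\sin\phi\,|\Sigma_1|^2\,\frac{\im{\cal D}}{|{\cal D}|^2}.
\end{equation}
For equal rates, $\im{\cal D}=2\omega(\gamma+\Gamma/\lambda)$ and $|{\cal D}|$
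is even in $\omega$. Equation~\eqref{eq:dot} follows.

The spin current is obtained by omitting $\sigma_z$ from the first expression in
Eq.~\eqref{eq:jdot}. Its sum over all sources vanishes, because
$\Tr\sigma_yG=0$. We may therefore replace $F_a$ by $F_a-\tanh(\omega/2T)$. For
$\gamma_\downarrow=0$, only the electron loss source is left, with the factor
$2n(\omega)$. It carries the spin current
$-s\im\Sigma_1\,\hat d^\dagger\sigma_y\hat d$. This vanishes inside the gap and
equals $2\gamma\sin\phi\,|\Sigma_1|^2(\omega+\epsilon)/|{\cal D}|^2$ outside it,
which proves Eq.~\eqref{eq:spin}.

\subsection{Weakly coupled dot}

Let $g=\Gamma/\sqrt{|\Delta^2-\omega^2|}$. Both singular values of $G^{-1}$ are
at least $\gamma$, and the larger is at least $|\Tr G^{-1}|/2$. Hence
$|{\cal D}|\ge\gamma\max(\gamma,g|\omega|)$. Away from a fixed neighborhood of
$\omega=\Delta$, the integrals in Eq.~\eqref{eq:dot} are $O(1)$.

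Near $\omega=\Delta$, the measure $d\omega/|\Delta^2-\omega^2|$ equals
$|dg|/(\omega g)$. In the region $g>1$, the rest of each integrand is $O(1/g)$,
so this region contributes $O(1)$. For $g<1$, we replace the rest of the
integrand by its value at $\Gamma=0$ and $\omega=\Delta$. The error is
$O(g+|\omega-\Delta|)$ and again integrates to $O(1)$. On each side of the edge,
the remaining measure is $\Delta^{-1}\ln(\Delta/\Gamma)+O(1)$. With
${\cal D}\to(\Delta+i\gamma)^2-\epsilon^2$, we obtain Eq.~\eqref{eq:log}.

\subsection{Weakly coupled arms}

An arm attached to a normal reservoir has no undamped state, and the propagator
of the lossy dot is bounded by $1/\gamma$. Thus $x_\pm=x+O(J^2)$ and
$y_\pm=y+O(J^2)$ uniformly in real $\omega$, where $x$ and $y$ are the reflection
amplitudes of one arm. So $D\to(1-\beta xy)^2$, whose real zeros are the
nondegenerate levels $\pm E_n$. Between $\omega=0$ and $\Delta$, the phase of
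$\beta$ rises from $-\pi$ to $0$, and that of $xy$ rises strictly from $0$.
There is therefore at least one level.

Both numerators in Eq.~\eqref{eq:exact} are $O(|\beta t\bar t|)$. For
${\cal N}_{\rm loss}$, this follows from Eq.~\eqref{eq:delta} and from the fact
that $\delta_-$ is $-\delta_+$ with $x_-$ replaced by $x_+$. Frequencies outside
small fixed windows around $\pm E_n$ thus contribute $O(J^4)$.

In the window around a level $E$, we use Eq.~\eqref{eq:sub} with the variable
$\kappa=2J^2/(\omega-E)$. Up to $O(J^2)$, we have $2\Sigma_0=Z\kappa$,
$2\Sigma_3=Zq\kappa$, and $\Sigma_1=uv\kappa$. If $uv=0$, the window contributes
$O(J^4)$. Otherwise,
\begin{gather}
{\cal D}=c_2\kappa^2-c_1\kappa+c_0+O[(J^2+|\omega-E|)(1+|\kappa|)],\nonumber\\
c_2=\tfrac14s^2Z^2(1-q^2),\qquad c_1=Z(E+q\epsilon+i\gamma),\qquad
c_0=(E+i\gamma)^2-\epsilon^2.
\end{gather}
The quadratic equals $\det(E-\epsilon\sigma_z+i\gamma-\kappa V)$, where $V$ has
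diagonal elements $u^2,v^2$ and off-diagonal elements $-cuv$. For $s\ne0$, $V$
is positive definite, so both roots lie in the upper half-plane. In a small
window, $|{\cal D}|$ is then bounded below by a multiple of $1+\kappa^2$.

Using $|d\omega|=2J^2|d\kappa|/\kappa^2$ and dominated convergence, we find that
the window contributes
\begin{equation}
\frac{J^2\gamma Z^2(1-q^2)\sin\phi}{4\pi}\int_{-\infty}^\infty
\frac{(2\epsilon+Zq\kappa)\,d\kappa}{|c_2\kappa^2-c_1\kappa+c_0|^2}+o(J^2).
\end{equation}
By residues, the integral is
\begin{equation}
\frac{\pi(2\epsilon\im c_1+Zq\im c_0)}{\im c_1\,\im(c_0c_1^*)-c_2(\im c_0)^2}
=\frac{2\pi}{Z\gamma}\,
\frac{\epsilon+qE}{\gamma^2+(\epsilon+qE)^2+(1-q^2)E^2c^2}.
\end{equation}
The level $-E$ has the same $Z$ and the opposite $q$, so it contributes equally.
This proves Eq.~\eqref{eq:chain}; for $s=0$ both sides vanish.

If the on-site energies of the arm vanish, reversing the sign of the hole
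amplitude on alternate sites makes its equations commute with $\sigma_x$. Then
$|u_n|=|v_n|$ and $q_n=0$. For a one-site arm, the positive level is the zero of
$\omega-\frac\Gamma2\sqrt{(\Delta-\omega)/(\Delta+\omega)}$, and $1/Z$ is the
derivative there. This gives Eq.~\eqref{eq:three}.

\subsection{Lossless reference}

The equilibrium current is
$-4T\sum_{\omega_m>0}\partial_\phi\ln D(i\omega_m)$, where $\omega_m$ are the
fermionic Matsubara frequencies~\cite{Brouwer}. For a spin-independent real
Hamiltonian, $y_\pm=x_\pm^*$ and $\beta<0$ on the imaginary axis. There
$|\partial_\phi D|\le2|\beta||t|^2$ and $D\ge1-2|t|^2$. For $\epsilon\ne0$, the
amplitude $t(i\omega_m)$ is uniformly $O(\Gamma)$ for the bare dot and $O(J^2)$
with arms. Since $T\sum_{\omega_m>0}|\beta(i\omega_m)|$ is bounded,
$I_C^{(0)}$ is $O(\Gamma^2)$ and $O(J^4)$, respectively.

\end{document}
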